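\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}{\mathrm{rev}}

\title{The Least Volume of a Permutation-Invariant Body of Constant Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the least volume of an $n$-dimensional body of constant width with the symmetries of a regular simplex, or only with those that fix a vertex. In every odd dimension we also construct a body of smaller volume than the asymptotically optimal example.
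\end{abstract}

\section{Introduction}

In \cite{AMO2}, Arelio, Montejano and Oliveros extended their peabodies \cite{AMO1} to a $4$-dimensional body of constant width with the symmetries of the regular simplex. Behind the search for such bodies lies the Blaschke--Lebesgue problem, which asks for the least volume of a body of given constant width. Bonnesen and Fenchel conjectured that the answer in dimension $3$ is given by the Meissner bodies, while Danzer conjectured that a minimizer has the symmetries of a regular simplex (see \cite[A22]{CFG} and \cite{ABPR}).

Throughout, the width is $2$ and $\kappa_n$ is the volume of the unit ball. Schramm \cite{S} proved that the volume is at least $(\sqrt3-1)^n\kappa_n$. Arman, Bondarenko, Nazarov, Prymak and Radchenko \cite{ABNPR} found a body $M_n$ of volume at most $(r_0+o(1))^n\kappa_n$, where $r_0=0.8907\ldots$. A projection of $M_{n+1}$ is a body $U_n$ with the symmetries of the $n$-simplex, and it is asked in \cite{ABPR} whether $U_n$ has least volume among the bodies with these symmetries. For the planar problem under a symmetry group, see \cite{FM}.

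The purpose of this paper is to answer that question asymptotically, and in a larger class. Let $\mathcal W_n$ be the class of bodies of constant width $2$ in $\R^n$ that are invariant under permutations of the coordinates. Up to congruence, these are the bodies invariant under the symmetries of a regular $n$-simplex that fix one vertex. The class contains both Meissner bodies, the peabody of \cite{AMO2}, $M_n$ and $U_n$. We prove (Theorem \ref{main}) that
\[
\min_{K\in\mathcal W_n}\vol(K)=(1+o(1))\vol(U_n)=(c_*+o(1))\,r_0^n\kappa_n,\qquad c_*=1.170\ldots
\]
The constant is explicit. For $M_n$ it is $1.345\ldots$, so $M_n$ is not asymptotically optimal. The error term cannot be dropped: in every odd dimension, a surgery modelled on Meissner's gives a member of $\mathcal W_n$ with smaller volume than $U_n$ (Theorem \ref{surgery}). We do not settle the problem without symmetry, nor the exact form of the question in \cite{ABPR}.

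This paper is organized as follows. In Section \ref{sec:bodies} we recall $M_n$ and $U_n$, and in Section \ref{sec:surgery} we carry out the surgery. In Section \ref{sec:volume} we compute the volume of $U_n$ and describe most of its points. In Section \ref{sec:orbits} we prove two inequalities for distances between orbits. In Section \ref{sec:locate} we show that a symmetric body of small volume almost contains a particular point of $\pm U_n$. Finally, in Section \ref{sec:main}, we deduce that its chords parallel to the axis of symmetry are long, which gives the theorem.

\section{The Bodies $M_n$ and $U_n$}\label{sec:bodies}

We use three standard facts \cite{MMO}. A body $K$ of constant width $2$ has diameter $2$ and equals $\bigcap_{y\in K}B(y,2)$. Every set of diameter at most $2$ lies in such a body. Orthogonal projections and Minkowski averages preserve constant width.

For $x\in\R^N$, let $x^+$ and $x^-$ be its positive and negative parts and $\Sigma x$ the sum of its coordinates. Let $\one=(1,\dots,1)$, let $\Pi=\one^\perp$, and let $\pi$ be the orthogonal projection onto $\Pi$. Put
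\[
G(x)=|x^+|^2+(|x^-|+\sqrt2)^2=|x|^2+2\sqrt2\,|x^-|+2 .
\]
By \cite{ABNPR}, the set $M_N=\{G\le4\}$ has constant width $2$. Hence so has $U_{N-1}=\pi(M_N)$, the body of \cite{ABPR}.

For $x\in\Pi$, let $F(x)$ be the minimum of $G$ on the line $x+\R\one$, and call the minimizer $\tilde x$ the \emph{lift} of $x$. Then $U_{N-1}=\{F\le4\}$. Since $G-|\cdot|^2$ is convex,
\begin{equation}\label{strong}
G(\tilde x+z)\ge F(x)+|z|^2\qquad(z\in\R\one).
\end{equation}
If $\tilde x^-=bv$ with $b>0$ and $|v|=1$, then $\nabla G(\tilde x)=2\tilde x-2\sqrt2\,v$ is orthogonal to $\one$, that is,
\begin{equation}\label{lift}
\Sigma\tilde x=\sqrt2\,\Sigma v .
\end{equation}

\begin{lemma}\label{centers}
Let $Y_0=\{\sqrt2\,\pi(v): v\ge0,\ |v|=1,\ (\Sigma v)^2+|\supp v|\le N\}$. Then $Y_0\subset U_{N-1}=\bigcap_{y\in Y_0}B(y,2)$.
\end{lemma}

\begin{proof}
The inclusion is clear. It suffices to find, for each $x$ with $F(x)=4$, a point of $Y_0$ at distance $2$ from $x$.

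Suppose $\tilde x^-=bv$ with $b>0$. By \eqref{lift}, $\Sigma\tilde x^+=(b+\sqrt2)\Sigma v$. As $|\tilde x^+|<\sqrt2$, we get $\Sigma v\le\Sigma\tilde x^+/|\tilde x^+|\le(N-|\supp v|)^{1/2}$. The vector $\tilde x-\sqrt2\,v$ lies in $\Pi$ and has length $2$, so $\sqrt2\,\pi(v)$ is the required point.

Otherwise $\tilde x=\sqrt2\,w$ with $w\ge0$ and $|w|=1$. Minimality of $G$ in the direction $-\one$ gives $1\le(\Sigma w)^2\le N-|\supp w|$. Take a unit vector $v\ge0$, with support disjoint from that of $w$, such that $\Sigma v=\Sigma w$.
\end{proof}

\section{A Meissner Surgery in Odd Dimensions}\label{sec:surgery}

A simplex of odd dimension has pairs of opposite faces of equal dimension, like the edges of a tetrahedron. We sharpen one face of each pair near its center and round the other. For $n=3$ the resulting inequality is known \cite{ABPR}.

\begin{theorem}\label{surgery}
For every odd $n\ge3$ there is $K\in\mathcal W_n$ with $\vol(K)<\vol(U_n)$.
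\end{theorem}

\begin{proof}
Let $N=n+1=2k$ and $U=U_n$. Split the indices into two sets $S,S'$ of size $k$, and put $u_0=(\one_S-\one_{S'})/\sqrt N$. Write the points of $\Pi$ as $(z,X,X')$, where $z$ is the coordinate along $u_0$, and $X,X'$ are vectors of sum zero supported on $S,S'$. Put $P=|X|^2$, $P'=|X'|^2$ and $t(P)=\sqrt{1-P/2}$.

Near $u_0$ and $-u_0$, the set $Y_0$ consists exactly of the points $(t(P),X,0)$ and $(-t(P'),0,X')$, respectively. The only point of $U$ at distance $2$ from $u_0$ is $-u_0$. Indeed, such a point $(z,X,X')$ is within distance $2$ of the first family, which forces $X=0$ to first order and $z\le-1$ to second order.

Fix a small $\rho>0$. For every splitting with $N\in S'$, delete from $Y_0$ the points $(-t(P'),0,X')$ with $P'<\rho$. Also replace the points $(t(P),X,0)$ with $P<\rho$ by $(\varphi(P),X,0)$, where
\[
\varphi(P)=\sqrt{4-P-\rho}-t(\rho)\ge t(P).
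\]
Call the new set $Y_\rho$. For $P\le\rho\le P'$, concavity of the square root gives
\[
\sqrt{4-P-P'}-\sqrt{4-P-\rho}\ \ge\ \sqrt{4-\rho-P'}-2t(\rho)\ \ge\ t(P')-t(\rho).
\]
Thus the new points near $u_0$ are within distance $2$ of the remaining points near $-u_0$. All other distances from new points are less than $2$ when $\rho$ is small. So $Y_\rho$ lies in a body of constant width $2$. Averaging that body over the permutations that fix $N$, we obtain $K\in\mathcal W_n$ with $Y_\rho\subset K\subset R_\rho:=\bigcap_{y\in Y_\rho}B(y,2)$.

It remains to show that $\vol(R_\rho)<\vol(U)$. As $\rho\to0$ we have $R_\rho\to U$, and the two sets differ only near the points $\pm u_0$. With $r=|X|$, put
\[
H(Y)=t(Y^2)-\sqrt{4-(r+Y)^2-P'},
\]
where $Y\ge0$ runs over a fixed small interval. Let $H_+$ be the same function with $\varphi$ in place of $t$ for $Y^2<\rho$, and let
\[
\mu_0=\max H,\qquad \mu_+=\max H_+,\qquad \mu_-=\max_{Y^2\ge\rho}H .
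\]
Near $-u_0$, the sets $U$ and $R_\rho$ are given by $z\ge\mu_0$ and $z\ge\mu_+$. Near $u_0$, after exchanging $X$ and $X'$, they are given by $z\le-\mu_0$ and $z\le-\mu_-$. Hence $\vol(U)-\vol(R_\rho)$ is a positive multiple of
\begin{equation}\label{gain}
\iint(\mu_++\mu_--2\mu_0)\,r^{k-2}P'^{(k-3)/2}\,dr\,dP'.
\end{equation}

If $P'\ge\rho$ or $r\ge C\rho^{3/2}$, differentiation shows that $H_+$ increases on $[0,\sqrt\rho]$, and then the three maxima coincide. In the remaining region $H$ decreases for $Y\ge C'\sqrt\rho$. There substitute $Y=\sqrt\rho\,y$, $P'=\rho w$ and $r=\rho^{3/2}x/32$. Uniformly on bounded sets,
\[
64\rho^{-2}(H+1-P'/4)\to xy-(y^2-w)^2+2w^2,\qquad 64\rho^{-2}(H_+-H)\to(1-y^2)_+^2 .
\]
Let $m_0,m_+,m_-$ be the limits of the rescaled maxima, as functions of $x$ for fixed $w\in(0,1)$. They agree for $x\ge4(1-w)$. For smaller $x$, the derivative of each is its maximizer $y\in[0,1]$. This is determined by $x=4y(y^2-w)$ for $m_0$, by $x=4y(1-w)$ for $m_+$, and by $y=1$ for $m_-$. Integration by parts gives
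\[
\int_0^\infty(m_++m_--2m_0)\,x^{k-2}dx=\frac{4^k}{k(k-1)}\int_0^1y^k\big[(1-w)^k-2(y^2-w)_+^k\big]dy .
\]
Integrating against $w^{(k-3)/2}dw$, we obtain
\[
\frac{4^k}{k(k-1)}\,\mathrm B\Big(k+1,\frac{k-1}2\Big)\Big(\frac1{k+1}-\frac1{2k}\Big)>0 .
\]
So \eqref{gain} is positive for small $\rho$.
\end{proof}

\section{Regular Points and the Volume of $U_n$}\label{sec:volume}

From now on $N$ is large, and $c,C$ denote positive constants independent of $N$. Let $\lambda=0.40303\ldots$ be the root in $(0,1)$ of $2(1+\lambda)(1-\lambda)^2=1$. Put
\begin{gather*}
\theta=\frac{\lambda}{1+\lambda},\qquad\sigma_+=2\lambda^{1/2},\qquad\sigma_-=2\lambda^{3/2},\qquad r_0=\frac{\sigma_++\sigma_-}2=\sqrt\lambda\,(1+\lambda),\\
a_*=\sigma_+\sqrt{1-\theta},\qquad b_*=\sigma_-\sqrt\theta,\qquad h_*=\frac1{1-\lambda^2},\qquad A=\Big(1-\frac2\pi\Big)\theta .
\end{gather*}
The equation for $\lambda$ gives
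\begin{equation}\label{constants}
\begin{gathered}
b_*+\sqrt2=b_*/\lambda^2=\sqrt2\,h_*,\qquad a_*^2+(b_*+\sqrt2)^2=4,\\
2(a_*^2+b_*^2)+2\sqrt2\,b_*=8\lambda .
\end{gathered}
\end{equation}

Let $g$ be a standard Gaussian variable. Let $Z$ equal $\sigma_+|g|$ with probability $1-\theta$ and $-\sigma_-|g|$ with probability $\theta$, the choice being independent of $g$. Its density is $e^{-z^2/2\sigma_\pm^2}/(r_0\sqrt{2\pi})$ for $\pm z>0$. Let $Q$ be its quantile function, and define $x^*\in\R^N$ by
\[
x^*_j=\sqrt N\int_{(j-1)/N}^{j/N}Q(t)\,dt .
\]
Then $|(x^*)^+|\le a_*$ and $|(x^*)^-|\le b_*$, with equality in the limit.

\begin{lemma}\label{volM}
Let $\mu=3h_*/8=0.447\ldots$. Then $\vol(M_N)\sim(1-\mu)^{-1/2}r_0^N\kappa_N$. If $X$ is uniform in $M_N$ and its coordinates are put in increasing order, then $\sqrt N\max_j|X_j-x^*_j|\to0$ in probability.
\end{lemma}

\begin{proof}
The body $E=\{|x^+|^2/\sigma_+^2+|x^-|^2/\sigma_-^2\le1\}$ has volume $r_0^N\kappa_N$. If $\mathbf Z$ consists of $N$ independent copies of $Z$, then $\mathbf Z/\|\mathbf Z\|_E$ is distributed according to the cone measure of $E$. The radial function of $M_N$ at this point is $R(B)$, where $B=\sum_{Z_i<0}g_i^2/\sum_ig_i^2$. Here $R(\beta)$ is defined by requiring that
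\[
(a,b)=R(\beta)\big(\sigma_+\sqrt{1-\beta},\ \sigma_-\sqrt\beta\big)
\]
satisfy $a^2+(b+\sqrt2)^2=4$. Hence $\vol(M_N)=r_0^N\kappa_N\,\mathbb E R(B)^N$.

Apply Chernoff's bound to $\sum g_i^2(1_{Z_i<0}-\beta)$. It shows that $B$ lies beyond $\beta$, on the side away from $\theta$, with probability at most $e^{-NI(\beta)}$, where
\[
I(\beta)=-\tfrac32\log\big(\theta^{2/3}\beta^{1/3}+(1-\theta)^{2/3}(1-\beta)^{1/3}\big).
\]
Now $Re^{-I}=(a^{2/3}+b^{2/3})^{3/2}/(2r_0)$. The strictly concave function $a^{2/3}+b^{2/3}$ has its maximum on the arc only at $(a_*,b_*)$, since $(b_*/a_*)^{1/3}=a_*/(b_*+\sqrt2)$. That point corresponds to $\beta=\theta$. Hence $\log R<I$ for $\beta\ne\theta$. Differentiating twice at $\theta$ gives
\[
I(\beta)\sim\frac{(\beta-\theta)^2}{6\theta(1-\theta)},\qquad\log R(\beta)\sim\mu I(\beta).
\]
Therefore $\log R\le(1-c)I$ on $[0,1]$, and $R(B)^N$ is uniformly integrable. Since $\sqrt N(B-\theta)$ is asymptotically normal with variance $3\theta(1-\theta)$, we get $\mathbb ER(B)^N\to(1-\mu)^{-1/2}$.

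The direction of $X$ has the law of the direction of $\mathbf Z$, reweighted by $R(B)^N$. By uniform integrability, events of probability $1-o(1)$ remain so after reweighting. Thus we may take $\sqrt NX=(1+O(N^{-1/2}))\mathbf Z$, with the error bounded in probability. As $\max|Z_i|=O(\sqrt{\log N})$ in probability, it suffices to see that the order statistics satisfy $\max_j|Z_{(j)}-\sqrt Nx^*_j|\to0$.

In the middle range this is the Glivenko--Cantelli theorem. At the lower end, the ratios of the uniform order statistics to $j/N$ are bounded above and below in probability, uniformly in $j$ \cite[Ch.~10]{SW}, and $Q(Ct)-Q(t)\to0$ as $t\to0$. The upper end is similar.
\end{proof}

\begin{lemma}\label{regular}
There is a sequence $\eps_N\to0$ such that, for a fraction $1-o(1)$ of the points $x\in U_{N-1}$, the increasing rearrangement of the lift satisfies $\max_j|\tilde x_j-x^*_j|\le\eps_N/\sqrt N$.
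\end{lemma}

\begin{proof}
Let $w(x)$ be the length of the chord of $M_N$ over $x$. It is concave on $U_{N-1}$. By the Brunn--Minkowski inequality, $\mathbb P(w\ge\eps t)\ge\mathbb P(w\ge t)^\eps$ for $0<\eps<1$ and uniform $x$. Hence the mean of $w$ is at most $C$ times its median, and $w$ is below $\eps$ times its median with probability at most $\eps$. So a subset of $U_{N-1}$ over which lies a fraction $o(1)$ of $M_N$ has relative volume $o(1)$.

By Lemma \ref{volM}, the chord over most $x$ therefore contains a point $X$ whose rearrangement is within $o(N^{-1/2})$ of $x^*$ in each coordinate. Most $x$ are close to the boundary, so $F(x)=4-o(1)$. Then \eqref{strong} shows that $X-\tilde x$ is a multiple of $\one$ of length $o(1)$.
\end{proof}

We call these points \emph{regular}. All estimates below are uniform over regular points. Put $d(x)=4-F(x)$.

\begin{lemma}\label{volU}
The integral of $\sqrt d$ over the regular points is $(1+o(1))\sqrt{2\pi\lambda/N}\,\vol(U_{N-1})$. Moreover, $\vol(U_n)\sim c_*r_0^n\kappa_n$, where
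\[
c_*=\frac{1+\lambda}2\left(\frac{1+(1-2/\pi)(1-\lambda)/\lambda}{1-\mu}\right)^{1/2}=1.170\ldots
\]
\end{lemma}

\begin{proof}
Let $r=1-\|x\|_{U_{N-1}}$, so that $F(x/(1-r))=4$. Since $\nabla G(\tilde x)\perp\one$, convexity gives
\[
\frac r{1-r}\,\tilde x\cdot\nabla G(\tilde x)\le d(x)\le G\Big(\frac{\tilde x}{1-r}\Big)-G(\tilde x).
\]
By \eqref{constants}, $d=(8\lambda+o(1))r$ at regular points. The upper bound also gives $d\le Cr$ everywhere. As $Nr$ converges to a standard exponential variable, together with its moments, the first assertion follows.

Along the unit vector $\one/\sqrt N$, the second derivative of $G$ at a point with negative part $bv$ is
\[
2+\frac{2\sqrt2}{b}\cdot\frac{|\supp v|-(\Sigma v)^2}{N}.
\]
Within distance $o(1)$ of a regular lift on this line, it tends to $2c_2$, where
\[
c_2=1+\sqrt2A/b_*=1+(1-2/\pi)(1-\lambda)/\lambda .
\]
Thus $w=(2+o(1))\sqrt{d/c_2}$ at regular points, and $w\le2\sqrt d$ everywhere by \eqref{strong}. Hence
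\[
\vol(M_N)\sim2\sqrt{2\pi\lambda/(Nc_2)}\,\vol(U_{N-1}).
\]
Now use Lemma \ref{volM} and $\kappa_N/\kappa_{N-1}\sim\sqrt{2\pi/N}$.
\end{proof}

\section{Distances Between Orbits}\label{sec:orbits}

\subsection{The two halves of a vector}

Let $L=\lfloor N/2\rfloor$. Let $z$ be $x^*$, or the lift of a regular point with increasing coordinates. Its negative coordinates are among the first $L$. Define $b>0$ and nonnegative vectors $v,q,p\in\R^L$ by
\[
z^-_j=bv_j,\qquad z^+_j=q_j,\qquad z_{N+1-j}=p_j\qquad(j\le L),\qquad|v|=1 .
\]
Put $g=(b+\sqrt2)v-p$ and $V_j=v_1+\dots+v_j$.

\begin{lemma}\label{profile}
\begin{enumerate}
\item[a)] For $j\le L$ we have $V_j\ge cj/\sqrt N$ and $g_1+\dots+g_j\ge cV_j$. Consequently, every nonincreasing $\gamma\ge0$ satisfies $\Sigma\gamma\le C\sqrt N\,\gamma\cdot v$ and $\gamma\cdot g\ge c\,\gamma\cdot v$.
\item[b)] Given $\eta>0$ and an integer $R$, there is $t>0$ such that, for large $N$ and $J\le tN$, we have $v_{RJ}\ge(1-\eta)V_J/J$ and $v_1^2+\dots+v_J^2\le2V_J^2/J$.
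\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma(r)=\int_0^{\min(r,1)}\Phi^{-1}(1-u/2)\,du$, where $\Phi$ is the Gaussian distribution function, and let $r=j/(\theta N)$. By \eqref{constants}, the $j$th partial sums of $(b+\sqrt2)v$ and of $p$ are $(1+o(1))\sqrt N\sigma_+(1-\theta)$ times $\Gamma(r)$ and $\Gamma(\lambda r)$, respectively. The ratio $\Gamma(\lambda r)/\Gamma(r)$ is continuous on $(0,1/(2\theta)]$ and tends to $\lambda$ at $0$. It is less than $1$ there, because $\lambda r\le(1+\lambda)/2<1$. This proves the first two inequalities, and summation by parts gives the other two.

Part b) follows from $\sqrt N\,bv_j\sim\sigma_-\sqrt{2\log(N/j)}$ as $j/N\to0$.
\end{proof}

Let $\mathcal Y$ be the set of $y\in\Pi$ with nonincreasing coordinates such that $|y-y^\rev|\le2$, where $y^\rev$ has the coordinates of $y$ in reverse order. Every point of a permutation-invariant subset of $\Pi$ of diameter $2$ has a rearrangement in $\mathcal Y$. For $y\in\mathcal Y$ and $j\le L$, put
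\[
\alpha_j=y_j-y_{L+1},\qquad\gamma_j=y_{L+1}-y_{N+1-j},\qquad s=\alpha+\gamma .
\]
The vectors $\alpha,\gamma$ are nonnegative and nonincreasing, and $|s|^2\le2$. We have $y=\pi(\hat y)$, where $\hat y=y-y_{L+1}\one$ consists of $\alpha$, a zero if $N$ is odd, and $-\gamma^\rev$. In particular, $|y|\le\sqrt2$. Put
\[
f=\alpha-\sqrt2\,v,\qquad e=f+\gamma=s-\sqrt2\,v,\qquad\omega=2-|s|^2,\qquad\delta(y)=|f|+|\gamma| .
\]
Since $|\gamma|^2\le\gamma\cdot s=\gamma\cdot e+\sqrt2\,\gamma\cdot v$, we have
\begin{equation}\label{gamma}
|\gamma|^2\le|e|^2+2\sqrt2\,\gamma\cdot v .
\end{equation}

\begin{lemma}\label{spike}
For every $\eta>0$ there is $\delta>0$ with the following property for large $N$. If $\alpha,\gamma\ge0$ are any nonincreasing vectors and $f=\alpha-\sqrt2\,v$ has $|f|\le\delta$, then
\[
-\gamma\cdot f\le\eta\,(\gamma\cdot v+|\gamma|\,|f|).
\]
\end{lemma}

\begin{proof}
Call $j$ bad if $f_1+\dots+f_j<-\eta V_j$. By Lemma \ref{profile}a), a bad index is at most $(\delta/c\eta)^2N$. If there is none, summation by parts finishes the proof.

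Otherwise let $J$ be the largest bad index, and write $\gamma=\gamma'+\gamma''$ with $\gamma''=\min(\gamma,\gamma_{J+1})$. Summation by parts gives $-\gamma''\cdot f\le\eta\,\gamma\cdot v$.

Since $J$ is bad and $\alpha$ is nonincreasing, $\alpha_i<(\sqrt2-\eta)V_J/J$ for $i\ge J$. Fix an integer $R\ge1+16\eta^{-4}$. For small $\delta$, Lemma \ref{profile}b) gives $-f_i\ge\eta V_J/(2J)$ for $J<i\le RJ$. Hence $|f|^2\ge(R-1)\eta^2V_J^2/(4J)$. As $\gamma'$ is supported on $[1,J]$,
\[
-\gamma'\cdot f\le\sqrt2\,\gamma'\cdot v\le2|\gamma|V_J/\sqrt J\le\eta|\gamma|\,|f| .\qedhere
\]
\end{proof}

\subsection{Two inequalities}

Fix a regular point $x$ with increasing coordinates, take $z=\tilde x$, and put $D(y)=F(x)-|x-y|^2$. The first inequality below says that $y=\sqrt2\,\pi(v)$ is locally the farthest point of $\mathcal Y$ from $x$. The second says that two points which are almost as far from $x$ have orbits almost at distance $2$ from each other.

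\begin{lemma}\label{key}
Let $1<h'<h_*$. There are $\delta,c>0$ such that, for large $N$ and all $y,y'\in\mathcal Y$ with $\delta(y),\delta(y')\le\delta$,
\[
c\,\delta(y)^2\le D(y)\le C\delta(y),\qquad 4-|y-y'^{\,\rev}|^2\le\frac{D(y)+D(y')}{h'} .
\]
\end{lemma}

\begin{proof}
Put $h=1+b/\sqrt2=h_*+o(1)$ and $\ell=(\Sigma f-\Sigma\gamma)/\sqrt N$. By \eqref{lift}, $|x-y|^2=|\tilde x-\hat y|^2-\ell^2$. Also $\tilde x\cdot\hat y=(q-bv)\cdot\alpha-p\cdot\gamma$. Using $2\sqrt2\,(\sqrt2-v\cdot s)=|e|^2+\omega$, we obtain the identity
\begin{equation}\label{identity}
D(y)=h\omega+(h-1)|e|^2+2\gamma\cdot f+2\gamma\cdot g+2q\cdot\alpha+\ell^2 .
\end{equation}
Let $S=\omega+|e|^2+\gamma\cdot v+q\cdot\alpha$. By \eqref{gamma}, $\delta(y)^2\le CS$. Since $q\cdot\alpha=q\cdot f$, both $S$ and $D(y)$ are at most $C\delta(y)$.

Fix a small $\eta>0$, and use primes for the quantities belonging to $y'$. For small $\delta$, Lemma \ref{spike} gives
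\begin{equation}\label{cross}
-\gamma\cdot f'\le C\eta(S+S').
\end{equation}
Taking $y'=y$, and using \eqref{identity} and Lemma \ref{profile}a), we get $D(y)\ge cS$ with $c$ independent of $\eta$. This proves the first assertion.

For the second, we compute
\begin{align*}
|y-y'^{\,\rev}|^2&=|\alpha+\gamma'|^2+|\alpha'+\gamma|^2-(\ell-\ell')^2\\
&=|s|^2+|s'|^2-2(f-f')\cdot(\gamma-\gamma')-(\ell-\ell')^2 .
\end{align*}
By \eqref{cross}, it follows that
\[
4-|y-y'^{\,\rev}|^2\le(\omega+2\gamma\cdot f+2\ell^2)+(\omega'+2\gamma'\cdot f'+2\ell'^2)+C\eta(S+S').
\]
Since $S\le CD(y)$ and $\eta$ is arbitrary, it suffices to prove $h(\omega+2\gamma\cdot f+2\ell^2)\le D(y)+C\eta S$. By \eqref{identity}, this follows from
\begin{equation}\label{need}
2(h-1)\,\gamma\cdot f+(2h-1)\ell^2\le(h-1)|e|^2+C\eta S .
\end{equation}
Let $T=\{j\le\eps N\}$, and let a subscript denote restriction to a set of indices. We choose $\eps$ small in terms of $\eta$, and then $\delta$ small in terms of both.

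On $T$ we use $2\gamma_jf_j\le e_j^2/2$. Off $T$ we have $\gamma_j\le\delta/\sqrt{\eps N}$, so $|\gamma_{T^c}|^2\le C\delta\eps^{-1/2}S$ by Lemma \ref{profile}a). Therefore
\[
2\gamma\cdot f\le\tfrac12|e_T|^2+\eta S .
\]

Next, $\ell=(\Sigma e-2\Sigma\gamma)/\sqrt N$ and $\Sigma\gamma\le C\sqrt NS$. The set $I=\{j\le(\theta+\eps)N\}$ contains $\supp v$. Off $I$ we have $e=\alpha+\gamma$ and $q_j\ge c_\eps/\sqrt N$, so $0\le\Sigma e_{I^c}\le C_\eps\sqrt NS$. Moreover, $2\sqrt2\,e\cdot v=-\omega-|e|^2$. Hence
\[
\ell=e\cdot\xi+O_\eps(S),\qquad\text{where }\ \xi=N^{-1/2}\big(\one_I-(\Sigma v)\,v\big).
\]
Here $|\xi|^2=(|I|-(\Sigma v)^2)/N\to A+\eps$, and $|\xi_T|$ is small when $\eps$ is small. Since $S\le C\delta$, we conclude that
\[
\ell^2\le A|e_{T^c}|^2+\eta S .
\]
Thus \eqref{need} holds provided that $(2h_*-1)A<h_*-1$. This is the inequality
\[
(1-2/\pi)(1+\lambda^2)<\lambda(1+\lambda),
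\]
whose two sides are $0.42\ldots$ and $0.56\ldots$.
\end{proof}

\section{Locating a Body of Small Volume}\label{sec:locate}

Lemma \ref{key} is local. To apply it, we must know that the body contains a point $y$ with $\delta(y)$ small. In this section $b,v,p,q,g$ are those of $z=x^*$. The vector $v$ of any regular point differs from this one by $o(1)$.

\begin{lemma}\label{locate}
Let $K=K_N\subset\Pi$ be permutation-invariant bodies of constant width $2$ with $\vol(K)\le e^{o(N)}r_0^N\kappa_N$. After replacing $K$ by $-K$ if necessary, there is $y^0\in K\cap\mathcal Y$ with $\delta(y^0)\to0$.
\end{lemma}

\begin{proof}
For $x\in\R^N$ put $\Delta_j(x)=x_{j+1}-x_j$. For $u\in\Pi$ put $W_j=-(u_1+\dots+u_j)$, so that $u\cdot x=\sum_{j<N}W_j\Delta_j(x)$. Since $K\subset B(0,\sqrt2)$, we have $K\supset B(0,2-\sqrt2)$.

Let $x^0$ maximize $\prod\Delta_j$ among the increasing points of $K$, and define $u\in\Pi$ by $W_j=1/\Delta_j(x^0)$. Then $u$ is an outer normal at $x^0$, and the support function satisfies $h_K(u)=N-1$. By symmetry of $K$, the coordinates of $u$ are nondecreasing, so $W$ is concave. Let $W_k$ be its maximum. Replacing $K$ by $-K$ if necessary, we assume $k\le N/2$.

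\smallskip
\emph{The volume and the gaps.} All gaps of $x^0$ are at least $1/W_k$, and $|x^0|\le\sqrt2$. Hence $W_k\ge cN^{3/2}$, and by concavity $W_j\ge c\sqrt N\min(j,N-j)$. Let $X\in\Pi$ have gaps $E_j\Delta_j(x^0)$, where the $E_j$ are independent standard exponential variables. Then
\[
\mathbb E|X-x^0|^2=\sum_j\frac{j(N-j)}{NW_j^2}\le\frac{C\log N}N .
\]
So, with probability at least $1/2$, we have $X\in(1+2N^{-1/3})K$ and $\sum E_j\ge N-N^{2/3}$. On this event the density of the gap vector is at most $e^{-N+N^{2/3}}/\prod\Delta_j(x^0)$. The map from gaps to $\Pi$ has Jacobian $N^{-1/2}$, and there are $N!$ orderings. Therefore
\[
\vol(K)\ge e^{-o(N)}N^N\prod\Delta_j(x^0).
\]

On the other hand, $N^{3/2}\Delta_j(x^*)$ is the average of $Q'$ against the triangular density on $[(j-1)/N,(j+1)/N]$. The integral $\int_0^1\log Q'$ is the entropy of $Z$, namely $\log(r_0\sqrt{2\pi e})$. Jensen's inequality gives $N^N\prod\Delta_j(x^*)\ge e^{-o(N)}r_0^N\kappa_N$. By the hypothesis, we conclude that
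\begin{equation}\label{product}
\prod W_j\Delta_j(x^*)\ge e^{-o(N)} .
\end{equation}

\smallskip
\emph{Switching.} For $j\le k$, put
\[
\bar W_j=\max(W_j,W_{N-j}),\qquad\bar W_{N-j}=\min(W_j,W_{N-j}),
\]
and put $\bar W_j=W_j$ for $k\le j\le N-k$. Let $\bar u\in\Pi$ be the corresponding vector. Then $\prod\bar W_j=\prod W_j$. The sequence $\bar W$ is nondecreasing up to $k$ and nonincreasing afterwards. Also $|\bar u|\le|u|$, because ordering two pairs in the same way does not increase their distance.

Choose $y^0\in K\cap\mathcal Y$ with $-u\cdot y^0=h_K(-u)$. With $\alpha_{L+1}=\gamma_{L+1}=0$,
\begin{align*}
h_K(-u)&=\sum_{j\le L}\big[W_j(\alpha_j-\alpha_{j+1})+W_{N-j}(\gamma_j-\gamma_{j+1})\big]\\
&\le\sum_{j\le L}\bar W_{\min(j,k)}(s_j-s_{j+1})=\bar u^-\cdot s\le\sqrt2\,|\bar u^-| .
\end{align*}
Now apply constant width, the Cauchy--Schwarz inequality with \eqref{constants}, and the arithmetic-geometric mean inequality with \eqref{product}:
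\begin{align*}
N-1=2|u|-h_K(-u)&\ge2|u|-\sqrt2\,|\bar u^-|\ge2|\bar u|-\sqrt2\,|\bar u^-|\\
&\ge a_*|\bar u^+|+b_*|\bar u^-|\ge\bar u\cdot x^*\ge(1-o(1))N .
\end{align*}
So every step is an equality up to $o(N)$, and $|u|$ has order $N$. Put $u^*=\frac12\big((x^*)^+-(b+\sqrt2)v\big)$, and note that $\Sigma u^*=o(\sqrt N)$. The near equalities give
\[
|\bar u|\sim|u|,\qquad\frac{\bar u}{|\bar u|}-u^*\to0,\qquad\frac{h_K(-u)}{|u|}\to\frac{b_*+\sqrt2}{\sqrt2}.
\]
In particular, $k/N\to\theta$.

\smallskip
\emph{Undoing the switch.} Fix $\eps>0$. By Lemma \ref{profile}a), for $\eps N\le j\le k$,
\[
|W_j-W_{N-j}|=\bar W_j-\bar W_{N-j}=\tfrac12|\bar u|\big(g_1+\dots+g_j+o(\sqrt N)\big)\ge c_\eps\sqrt N\,|u| .
\]
The sequence $W_j-W_{N-j}$ has steps at most $2|u|$ and is nonnegative at $j=k$. Hence it is positive on this whole range. So $u$ and $\bar u$ agree outside the first and last $\eps N+1$ coordinates. As $|u|\sim|\bar u|$ and $\eps$ is arbitrary, we get $u/|u|-u^*\to0$.

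Finally, for the point $y^0$,
\[
\sqrt2\,(b+\sqrt2)+o(1)=-2u^*\cdot\hat y^0=(b+\sqrt2)\,v\cdot s-q\cdot\alpha-\gamma\cdot g .
\]
Since $|s|\le\sqrt2$ and $\gamma\cdot g\ge c\,\gamma\cdot v$, this forces $e\to0$ and $\gamma\cdot v\to0$. By \eqref{gamma}, $\delta(y^0)\to0$.
\end{proof}

\section{The Chords Parallel to the Axis}\label{sec:main}

Write the points of $\R^N$ as $(y,\zeta)$, where $y\in\Pi$ and $\zeta$ is the coordinate along $\one/\sqrt N$. The second inequality of Lemma \ref{key} limits how much $\zeta$ can vary on a symmetric body, and this forces its chords to be long.

\begin{lemma}\label{chord}
Let $K=K_N\in\mathcal W_N$ contain a point $Y^0=(y^0,\zeta^0)$ with $y^0\in\mathcal Y$ and $\delta(y^0)\to0$. Let $1<h'<h_*$. For large $N$, the chord of $K$ over every regular point $x\in U_{N-1}$ has length at least
\[
\big(1+\sqrt{1-1/h'}\big)\sqrt{d(x)} .
\]
\end{lemma}

\begin{proof}
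We may assume that $x$ is increasing. Put $d=d(x)=o(1)$, and take $\delta$ from Lemma \ref{key}. Let $K_\delta$ be the set of $(y,\zeta)\in K$ with $y\in\mathcal Y$ and $\delta(y)\le\delta$. If $(y,\zeta)$ and $(y',\zeta')$ lie in $K_\delta$, then $(y'^{\,\rev},\zeta')\in K$. Hence, with $D=D(y)$ and $D'=D(y')$,
\begin{equation}\label{heights}
(\zeta-\zeta')^2\le4-|y-y'^{\,\rev}|^2\le(D+D')/h' .
\end{equation}

The point $(x,z)$ is within distance $2$ of $(y,\zeta)$ exactly when $|z-\zeta|\le\sqrt{d+D}$. Let $J$ be the intersection of these intervals over $K_\delta$. Its length is at least the infimum of
\begin{align*}
\sqrt{d+D}+\sqrt{d+D'}-\sqrt{\frac{D+D'}{h'}}&\ge\sqrt d+\sqrt{d+D+D'}-\sqrt{\frac{D+D'}{h'}}\\
&\ge\Big(1+\sqrt{1-1/h'}\Big)\sqrt d .
\end{align*}
Here we used $D,D'\ge0$, concavity of the square root, and the Cauchy--Schwarz inequality.

It remains to prove that $X=(x,z)\in K$ for every $z\in J$. Since $D(y^0)=o(1)$, we have $|z-\zeta^0|=o(1)$ and $|X-Y^0|\ge2-o(1)$. Suppose that $X\notin K$. Then $|X-Y|>2$ for some $Y=(y,\zeta)\in K$. After permuting coordinates we may assume $y\in\mathcal Y$, and then $\delta(y)>\delta$.

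For $0\le t\le1$, let $Z_t=(1-t)Y^0+tY$ and $\nu_t=t(1-t)|Y-Y^0|^2\le1$. For every point $P$,
\[
|Z_t-P|^2=(1-t)|Y^0-P|^2+t|Y-P|^2-\nu_t .
\]
Taking $P\in K$ shows that $K$ contains the ball with center $Z_t$ and radius $2-\sqrt{4-\nu_t}$. Let $Y_t=(y_t,\zeta_t)$ be the point of this ball farthest from $X$. Taking $P=X$ shows that $|X-Y_t|\ge2-o(1)$.

The path $Y_t$ is continuous and joins $Y^0$ to $Y$. Each $y_t$ is a nonnegative combination of $y^0$, $y$ and $-x$, so it lies in $\mathcal Y$. Choose $t$ with $\delta(y_t)=\delta$. By \eqref{heights} and Lemma \ref{key},
\[
|X-Y_t|^2=4-d-D(y_t)+(z-\zeta_t)^2\le4-(1-1/h')\,c\,\delta^2+o(1).
\]
This is a contradiction for large $N$.
\end{proof}

\begin{theorem}\label{main}
As $n\to\infty$,
\[
\min_{K\in\mathcal W_n}\vol(K)=(1+o(1))\vol(U_n)=(c_*+o(1))\,r_0^n\kappa_n .
\]
The same holds for the minimum over the bodies of constant width $2$ with all the symmetries of a regular $n$-simplex.
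\end{theorem}

\begin{proof}
The body $U_n$ belongs to both classes, and the second class is contained in the first up to congruence. By Lemma \ref{volU}, only the lower bound in $\mathcal W_n$ remains.

Let $N=n$, and let $K\in\mathcal W_N$ satisfy $\vol(K)\le\vol(U_N)$. As observed in \cite{ABPR}, $K$ has a chord of length $2$ parallel to $\one$, and so $\vol(\pi K)\le\frac N2\vol(K)$. Thus Lemma \ref{locate} applies to $\pi K$. Replacing $K$ by $-K$ if necessary, we may apply Lemma \ref{chord}.

Integrate over the regular points using Lemma \ref{volU}, and let $h'\to h_*$. Since $\sqrt{1-1/h_*}=\lambda$, we obtain
\[
\vol(K)\ge(1-o(1))(1+\lambda)\sqrt{\frac{2\pi\lambda}N}\,\vol(U_{N-1})=(1-o(1))\,r_0\,\frac{\kappa_N}{\kappa_{N-1}}\vol(U_{N-1}).
\]
By Lemma \ref{volU} again, the right side is $(1-o(1))\vol(U_N)$.
\end{proof}

\begin{thebibliography}{ABNPR}

\bibitem[AMO1]{AMO1} I. Arelio, L. Montejano and D. Oliveros, \emph{Peabodies of constant width}, Beitr. Algebra Geom. 64 (2023), 367--385.

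\bibitem[AMO2]{AMO2} I. Arelio, L. Montejano and D. Oliveros, \emph{A 4-dimensional peabody of constant width}, arXiv:2408.13241.

\bibitem[ABNPR]{ABNPR} A. Arman, A. Bondarenko, F. Nazarov, A. Prymak and D. Radchenko, \emph{Small volume bodies of constant width}, arXiv:2405.18501.

\bibitem[ABPR]{ABPR} A. Arman, A. Bondarenko, A. Prymak and D. Radchenko, \emph{Small volume bodies of constant width with tetrahedral symmetries}, SIGMA 21 (2025), 109.

\bibitem[CFG]{CFG} H. T. Croft, K. J. Falconer and R. K. Guy, \emph{Unsolved Problems in Geometry}, Springer, 1991.

\bibitem[FM]{FM} J. Falc\'o and S. Myroshnychenko, \emph{Area minimization among group-invariant planar convex bodies of constant width}, arXiv:2608.05125.

\bibitem[MMO]{MMO} H. Martini, L. Montejano and D. Oliveros, \emph{Bodies of Constant Width}, Birkh\"auser, 2019.

\bibitem[S]{S} O. Schramm, \emph{On the volume of sets having constant width}, Israel J. Math. 63 (1988), 178--182.

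\bibitem[SW]{SW} G. R. Shorack and J. A. Wellner, \emph{Empirical Processes with Applications to Statistics}, Wiley, 1986.

\end{thebibliography}

\end{document}
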